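\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title{Approximating functions on stratified sets by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Drusvyatskiy and Larsson on approximation by functions whose gradients are tangent to a stratification. The proof uses only mollifiers, partitions of unity and a truncation. It also improves the factor in the Lipschitz estimate, originally exponential in the depth of the stratification, to any number greater than one.
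\end{abstract}

\section{Introduction}

Suppose that a closed set $Q\subset\R^n$ is stratified into finitely many $C^2$ manifolds. Drusvyatskiy and Larsson \cite{DL} proved that every continuous function on $\R^n$ can be approximated by a differentiable function $g$ satisfying
\[
\nabla g(x)\in T_xM\quad\textrm{for every stratum $M$ and every } x\in M.
\]
They control the support and the Lipschitz modulus of $g$, and under Whitney's condition (a) their function is $C^1$-smooth. Functions with this Neumann-type property serve as test functions for diffusions on singular sets \cite{Larsson}, and their density in Sobolev spaces is studied in \cite{Droniou,DL,Valette}.

To our knowledge, the only earlier proof of the theorem is the one in \cite{DL}. It treats one stratum $M$ at a time, replacing the current function $h$ by $h\circ P_M$ in a thin tube around $M$, where $P_M$ is the nearest-point projection. The tube needs a smooth, non-expansive width function and must satisfy several further estimates. The cut-off function adapted to it has a gradient that blows up at the frontier of $M$, and this has to be compensated by estimates along normal segments.

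We avoid this construction by means of one observation. Let $u$ vanish on $M$, and let its gradient on $M$ be the normal component of $\nabla h$. If $\tau$ is bounded, with $\tau(0)=0$, $\tau'(0)=1$ and $0\le\tau'\le1$, then
\[
\delta\,\tau(u/\delta)
\]
has the same two properties as $u$. It is uniformly as small as we like, and its gradient lies between $0$ and $\nabla u$. Since $\delta$ can be chosen \emph{after} a partition of unity has been fixed, local corrections of this form can be glued with negligible error. No tubes are needed, and no separation of the strata. The argument gives the Lipschitz factor $1+\eta$, for any $\eta>0$, in place of $11^{m+1}$, where $m$ is the depth of the stratification. A small supplement extends it to $C^1$ strata.

Several ingredients are borrowed. From \cite{DL} we keep the induction over strata, the comparison of $h$ with its composition with a projection-like map, the quadratic smallness of the correction at the frontier, and the use of condition (a) through limits of normal vectors. Truncating the values of a function that vanishes on a boundary is a classical device for Sobolev spaces; see the proof of \cite[Theorem~9.17]{Brezis}. In that setting, Valette \cite{Valette} obtains Neumann approximations by splitting a function into its composition with the projection and a remainder of zero trace. The gluing estimate and the smoothing lemma of Subsection~\ref{S:glue} are standard; compare \cite{AFLR}. What we add is the use of truncation in the induction step.

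Section~\ref{S:results} fixes notation and states the results. Section~\ref{S:proof} proves the main theorem. Section~\ref{S:flat} shows that the same construction also yields the companion theorem of \cite{DL} on normally flat stratifications.

\section{Notation and statement of results}\label{S:results}

We write $|\cdot|$ for the Euclidean norm and $\lip f\in[0,\infty]$ for the Lipschitz modulus of $f\colon\R^n\to\R$. The distance from $x$ to a set $A$ is $d(x,A)$, with $d(x,\emptyset)=\infty$. A \emph{$C^p$ manifold} of dimension $r$ is a set $M\subset\R^n$ that coincides, near each of its points, with the zero set of a $C^p$ map $F$ into $\R^{n-r}$ with surjective derivative. Its tangent and normal spaces at $y$ are $T_yM=\ker\D F(y)$ and $N_yM=(T_yM)^\perp$.

\begin{definition}[Stratifications]
A \emph{$C^p$-stratification} of $Q\subset\R^n$ is a finite partition of $Q$ into nonempty $C^p$ manifolds, the \emph{strata}, such that whenever a stratum $L$ meets the closure of a different stratum $M$, we have $L\subset(\cl M)\setminus M$. In that case we write $L\prec M$.

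The stratification is \emph{Whitney (a)-regular} if, for all strata $L$ and $M$,
\[
a_j\in M,\quad a_j\to z\in L,\quad v_j\in N_{a_j}M,\quad v_j\to v
\qquad\Longrightarrow\qquad v\in N_zL.
\]
(For $L=M$ this is automatic.)
\end{definition}

Our main result is the following.

\begin{theorem}[Approximation with tangent gradients]\label{T:main}
Let $Q\subset\R^n$ be a closed set with a $C^2$-stratification. Let $f\colon\R^n\to\R$ and $\varepsilon\colon\R^n\to(0,\infty)$ be continuous, and let $\eta>0$. Fix a neighborhood $V_1$ of $\supp f$ and a neighborhood $V_2$ of the union of the strata of dimension less than $n$. Then there is a differentiable, locally Lipschitz function $g\colon\R^n\to\R$ with all of the following properties.
\begin{itemize}[leftmargin=0.5cm]
\item[] {\bf Closeness:} $|f-g|<\varepsilon$ on $\R^n$.
\item[] {\bf Lipschitz bound:} $\lip g\le(1+\eta)\lip f$.
\item[] {\bf Tangency:} $\nabla g(x)\in T_xM$ for each stratum $M$ and each $x\in M$.
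\item[] {\bf Support:} $\supp g\subset V_1$.
\item[] {\bf Agreement:} If $f$ is $C^1$-smooth, then $g=f$ outside $V_2$.
\item[] {\bf Smoothness:} If the stratification is Whitney (a)-regular, then $g$ is $C^1$-smooth.
\end{itemize}
\end{theorem}

Taking $\eta=10$ gives \cite[Theorem~2.4]{DL} in full.

\begin{remark}
One cannot take $\eta=0$. Let $Q=\{0\}\subset\R$, $f(x)=x$ and $\varepsilon(x)=1/(1+x^2)$. If $|f-g|<\varepsilon$ and $\lip g\le1$, then $f-g$ is nondecreasing and tends to zero at $\pm\infty$. Hence $g=f$, and tangency fails.
\end{remark}

The second result concerns higher smoothness. Here $p\in\{1,2,\dots,\infty\}$, and we need a standard fact \cite{LM} that is not used for Theorem~\ref{T:main}. If $M$ is a $C^{p+1}$ manifold, then the nearest-point projection $P_M$ is single-valued and $C^p$-smooth on an open neighborhood of $M$, and for $y\in M$ the derivative $\D P_M(y)$ is the orthogonal projection onto $T_yM$.

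\begin{definition}[Normal flatness \cite{DL}]\label{D:flat}
A $C^{p+1}$-stratification is \emph{normally flat} if, whenever $L\prec M$, the identity $P_L=P_L\circ P_M$ holds on the intersection of some neighborhood of $L$ with some neighborhood of $M$.
\end{definition}

\begin{theorem}[The normally flat case]\label{T:flat}
In Theorem~\ref{T:main}, suppose that the stratification is a normally flat $C^{p+1}$-stratification. Then there is a $C^p$-smooth function $g$ that has the closeness, Lipschitz, tangency and support properties, and satisfies $g=g\circ P_M$ on a neighborhood of each stratum $M$. If $f$ is $C^p$-smooth, we may also arrange that $g=f$ outside $V_2$.
\end{theorem}

This contains \cite[Theorem~2.8]{DL}, again with the improved constant.

\section{The construction and proof of the main theorem}\label{S:proof}

We record a gluing estimate in Subsection~\ref{S:glue} and a local correction in Subsection~\ref{S:local}. They are combined in the induction step of Subsection~\ref{S:step}, from which the theorem follows in Subsection~\ref{S:end}.

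\subsection{Gluing and smoothing}\label{S:glue}

Consider an open set $\Omega\subset\R^n$, an open cover of $\Omega$, and a continuous function $\rho\colon\Omega\to(0,\infty)$. There is a countable, locally finite $C^\infty$ partition of unity $\{\theta_i\}_{i\ge1}$ on $\Omega$ such that each $\theta_i$ has compact support in a member of the cover. By compactness we can then choose $\delta_i>0$ with $\delta_i(\theta_i+|\nabla\theta_i|)\le2^{-i}\rho$, so that
\begin{equation}\label{eq:glue}
\sum_i\delta_i\big(\theta_i+|\nabla\theta_i|\big)\le\rho\quad\textrm{on }\Omega.
\end{equation}

\begin{lemma}[Initial smoothing]\label{L:smooth}
Let $f\colon\R^n\to\R$ and $\rho\colon\R^n\to(0,\infty)$ be continuous, and let $V\supset\supp f$ be open. Then there is $h\in C^\infty(\R^n)$ with $\supp h\subset V$, $|h-f|\le\rho$ and $|\nabla h|\le\lip f+\rho$.
\end{lemma}

\begin{proof}
Take $\theta_i$ and $\delta_i$ as in \eqref{eq:glue} for the cover $\{V,(\supp f)^c\}$ of $\R^n$. Let $f_i$ be a mollification of $f$, so that $|\nabla f_i|\le\lip f$. Choose its scale so small that $|f_i-f|\le\delta_i$ on $\supp\theta_i$, and $f_i=0$ on $\supp\theta_i$ if that set misses $\supp f$. Then $h=\sum_i\theta_if_i$ has support in $V$, by local finiteness. Since $\sum_i\nabla\theta_i=0$, we have
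\[
h-f=\sum_i\theta_i(f_i-f),\qquad \nabla h=\sum_i\theta_i\nabla f_i+\sum_i(f_i-f)\nabla\theta_i,
\]
and both estimates follow from \eqref{eq:glue}.
\end{proof}

\subsection{The local correction}\label{S:local}

Given a function $h$ and a manifold $M$, let $\nu(y)$ denote the orthogonal projection of $\nabla h(y)$ onto $N_yM$, for $y\in M$. This is the part of the gradient that we must remove.

\begin{lemma}[Local correction]\label{L:local}
Let $M$ be a $C^2$ manifold and let $h$ be $C^1$-smooth near $a\in M$. Then there is a $C^1$ function $u$ on an open neighborhood $B$ of $a$ such that $u=0$ and $\nabla u=\nu$ on $M\cap B$.
\end{lemma}

\begin{proof}
If $\dim M=n$, take $u=0$. Otherwise let $F$ define $M$ near $a$, put $J=\D F$, and consider the Gauss--Newton step
\[
\pi(x)=x-J(x)^\top\big(J(x)J(x)^\top\big)^{-1}F(x),
\]
which is $C^1$-smooth near $a$. At a point $y\in M$ we have $F(y)=0$. Hence $\pi(y)=y$, and $\D\pi(y)=I-J^\top(JJ^\top)^{-1}J$ is the orthogonal projection onto $\ker J(y)=T_yM$. So $u=h-h\circ\pi$ works.
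\end{proof}

\subsection{The induction step}\label{S:step}

Fix a $C^\infty$ function $\tau\colon\R\to[-1,1]$ with $0\le\tau'\le1$ and $\tau(t)=t$ near $t=0$.

\begin{proposition}[Correction along one manifold]\label{P:step}
Let $\Omega\subset\R^n$ be open, and let $M\subset\Omega$ be a $C^2$ manifold that is closed in $\Omega$. Let $h\colon\R^n\to\R$ be differentiable everywhere and $C^1$-smooth on $\Omega$, and let $\varepsilon\colon\R^n\to(0,\infty)$ be continuous. Then there is a differentiable function $g\colon\R^n\to\R$, $C^1$-smooth on $\Omega$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $g=h$ and $\nabla g=\nabla h$ outside $\Omega$;
\item $\nabla g(y)\in T_yM$ for all $y\in M$;
\item $|g-h|\le\varepsilon$ and $|\nabla g|\le|\nabla h|+\varepsilon$ on $\R^n$;
\item $g-h$ is $C^1$-smooth on $\R^n$, provided that $\nu(a_j)\to0$ whenever points $a_j\in M$ converge to a point outside $\Omega$.
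\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (construction).} The function
\[
\rho(x)=\min\{\varepsilon(x)/2,\ d(x,\Omega^c)^2\}
\]
is continuous on $\R^n$, positive on $\Omega$, and zero elsewhere. For $a\in M$, take $u_a$ and $B_a\subset\Omega$ from Lemma~\ref{L:local}. For $a\in\Omega\setminus M$, put $\nu(a)=0$, $u_a=0$ and $B_a=\Omega\setminus M$. In both cases $\nabla u_a(a)=\nu(a)$ and $|\nabla h(a)-\nu(a)|\le|\nabla h(a)|$. By continuity we can therefore shrink $B_a$ so that every $x\in B_a$ satisfies
\begin{gather}
|\nabla h(x)-\nabla u_a(x)|<|\nabla h(x)|+\rho(x),\label{eq:a}\\
|x-a|<\rho(x)\quad\textrm{and}\quad|\nabla u_a(x)|<|\nu(a)|+\rho(x).\label{eq:b}
\end{gather}
Take $\theta_i$ and $\delta_i$ as in \eqref{eq:glue} for the cover $\{B_a\}_{a\in\Omega}$. Choose $a_i$ with $\supp\theta_i\subset B_{a_i}$, and write $u_i=u_{a_i}$. Define
\[
g=h-w,\qquad w=\sum_i\theta_i\,\delta_i\,\tau(u_i/\delta_i)\ \textrm{ on }\Omega,\qquad w=0\ \textrm{ outside }\Omega.
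\]
Here and below, the $i$-th term of a sum is zero outside $\supp\theta_i$. The function $w$ is $C^1$-smooth on $\Omega$, where
\begin{equation}\label{eq:grad}
\nabla w=\sum_i\lambda_i\nabla u_i+e,\qquad
\lambda_i=\theta_i\,\tau'(u_i/\delta_i),\qquad
e=\sum_i\delta_i\,\tau(u_i/\delta_i)\nabla\theta_i.
\end{equation}
We have $\lambda_i\ge0$ and $\sum_i\lambda_i\le1$, while \eqref{eq:glue} gives $|w|\le\rho$ and $|e|\le\rho$.

\emph{Step 2 (verification).}
(i) For $z\notin\Omega$ and all $x$ we have $|w(x)|\le\rho(x)\le|x-z|^2$. Thus $w$ is differentiable at $z$, with $\nabla w(z)=0$.

(ii) On $M\cap B_{a_i}$ we have $u_i=0$ and $\nabla u_i=\nu$. So on $M$ we get $\lambda_i=\theta_i$, $e=0$ and $\nabla w=\nu$. Hence $\nabla g=\nabla h-\nu$ is tangent to $M$.

(iii) We know that $|w|\le\rho\le\varepsilon$. On $\Omega$, formula \eqref{eq:grad} reads
\[
\nabla g=\Big(1-\sum_i\lambda_i\Big)\nabla h+\sum_i\lambda_i(\nabla h-\nabla u_i)-e,
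\]
so \eqref{eq:a} gives $|\nabla g|\le|\nabla h|+2\rho\le|\nabla h|+\varepsilon$. Outside $\Omega$, use (i).

(iv) By (i), it suffices to show that $\nabla w(x)\to0$ as $x\in\Omega$ tends to a point $z\notin\Omega$. From \eqref{eq:b} and \eqref{eq:grad},
\[
|\nabla w(x)|\le2\rho(x)+\sup\{|\nu(a)|:a\in\Omega,\ |x-a|<\rho(x)\}.
\]
As $x\to z$ we have $\rho(x)\to0$, so the points $a$ in the supremum tend to $z$ as well. The right-hand side therefore tends to zero, by the hypothesis in (iv).
\end{proof}

\subsection{Proof of the main theorem}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Call a differentiable function $h$ \emph{tangent at $x$} if either $x\notin Q$, or $\nabla h(x)$ is tangent to the stratum containing $x$.

\emph{Step 1 (preparation).} Manifolds are locally closed, so $(\cl M)\setminus M$ is closed for each stratum $M$. Thus $L\prec M$ implies $\cl L\subsetneq\cl M$, and we can list the strata as $M_1,\dots,M_N$ so that $M_j\prec M_k$ implies $j<k$. Since $Q$ is closed, $\cl M_k$ lies in $S_k=M_1\cup\dots\cup M_k$. Hence each $S_k$ is closed. Put $S_0=\emptyset$.

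If $f$ is constant, take $g=f$. Otherwise, decrease $\varepsilon$ so that $\varepsilon\le\eta\lip f$, and set $\varepsilon'=\varepsilon/(N+2)$. We may assume that $V_1$ and $V_2$ are open. Choose an open set $V\supset\supp f$ with $\cl V\subset V_1$. If $f$ is $C^1$-smooth, put $h_0=f$ and $W=V\cap V_2$. If not, take $h_0$ from Lemma~\ref{L:smooth} with $\rho=\varepsilon'$, and put $W=V$. A point outside $W$ lies outside $\supp h_0$, outside $Q$, or in an $n$-dimensional stratum. So $h_0$ is tangent at every such point.

\emph{Step 2 (induction).} Let $\Omega_k=W\setminus S_k$, an open set. We construct differentiable functions $h_k$ that are $C^1$-smooth on $\Omega_k$ and tangent at every point outside $\Omega_k$. We already have $h_0$. Given $h_{k-1}$, the manifold
\[
M=M_k\cap\Omega_{k-1}=S_k\cap\Omega_{k-1}
\]
is closed in $\Omega_{k-1}$, and $\Omega_k=\Omega_{k-1}\setminus M$. Let $h_k$ be the result of applying Proposition~\ref{P:step} to $\Omega_{k-1}$, $M$, $h_{k-1}$ and $\varepsilon'$. By (i) and (ii), it is tangent at every point outside $\Omega_k$.

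Put $g=h_N$. Tangency holds because $\Omega_N$ misses $Q$. By (i), $g=h_0$ outside $W$, which gives the support and agreement properties. By (iii),
\[
|g-f|\le(N+1)\varepsilon'<\varepsilon\qquad\textrm{and}\qquad|\nabla g|\le|\nabla h_0|+N\varepsilon'.
\]
The last bound is a continuous function, and it is at most $\lip f+\varepsilon\le(1+\eta)\lip f$. By the mean value theorem, $g$ is locally Lipschitz and $\lip g\le(1+\eta)\lip f$.

\emph{Step 3 (Whitney's condition).} Assume condition (a), and suppose inductively that $h=h_{k-1}$ is $C^1$-smooth on $\R^n$. Let points $a_j\in M$ converge to $z\notin\Omega_{k-1}$. Then $z$ lies in some stratum $L$, and $\nabla h(z)\in T_zL$ by Step~2. The vectors $\nu(a_j)$ are bounded, and by condition (a) each of their cluster points $v$ lies in $N_zL$. Passing to the limit along a subsequence in $|\nu(a_j)|^2=\langle\nabla h(a_j),\nu(a_j)\rangle$ gives
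\[
|v|^2=\langle\nabla h(z),v\rangle=0.
\]
Thus $\nu(a_j)\to0$, and $h_k$ is $C^1$-smooth by (iv). By induction, so is $g$.
\end{proof}

\begin{remark}[$C^1$ strata suffice]
The $C^2$ hypothesis was used only in Lemma~\ref{L:local}. For $C^1$ manifolds that lemma is a case of Whitney's extension theorem \cite{Whitney}, and truncation also proves it directly. On a small closed ball $K$ around $a$, the map $\mu=(JJ^\top)^{-1}J\nabla h$ is continuous, and $\nu=\sum_l\mu_l\nabla F_l$ on $M\cap K$. Fix $l$. By the Weierstrass theorem, $\mu_l=\sum_jq_j$ on $K$ for polynomials $q_j$ with $\sum_j\max_K|q_j|<\infty$. Choose $s_j>0$ with $\sum_js_j\max_K(|q_j|+|\nabla q_j|)<\infty$. Then the series $\sum_jq_js_j\tau(F_l/s_j)$ and its termwise gradient converge uniformly on $K$. On $M\cap K$ their sums are $0$ and $\mu_l\nabla F_l$. Adding over $l$ gives $u$ on the interior of $K$. Hence Theorem~\ref{T:main} holds for $C^1$-stratifications.
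\end{remark}

\section{Normally flat stratifications}\label{S:flat}

\begin{proof}[Proof of Theorem~\ref{T:flat}]
We repeat Steps~1 and~2 of the preceding proof with two adjustments. First, we put $h_0=f$ and $W=V\cap V_2$ only if $f$ is $C^p$-smooth, and otherwise we smooth $f$ as before. Second, at stage $k$ we use $P=P_{M_k}$ in place of $\pi$ in Lemma~\ref{L:local}. Thus, writing $h=h_{k-1}$, we have $u_a=u:=h-h\circ P$ for all $a\in M$. For these $a$ we choose $B_a$ inside an open neighborhood $U$ of $M_k$ on which $P$ is $C^p$-smooth. We take $U$ inside each of the finitely many neighborhoods of $M_k$ that Definition~\ref{D:flat} provides for the strata $L\prec M_k$. Closeness, the Lipschitz bound, tangency, support and agreement follow as before.

Call a function $\varphi$ \emph{flat at $z$} if either $z\notin Q$, or $\varphi=\varphi\circ P_L$ near $z$, where $L$ is the stratum containing $z$. Since $P_L(x)\to z$ as $x\to z$, this depends only on the values of $\varphi$ near $z$. It remains to show that each $h_k$ is $C^p$-smooth on $\R^n$ and flat at every point outside $\Omega_k$. This holds for $h_0$, by the description of the points outside $W$ in Step~1. Assume it for $h=h_{k-1}$, and write $h_k=h-w$. Then $w$ is $C^p$-smooth on $\Omega_{k-1}$.

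We claim that $w$ vanishes near each $z\notin\Omega_{k-1}$. By construction and \eqref{eq:b},
\[
w(x)\ne0\quad\Longrightarrow\quad x\in U,\quad u(x)\ne0,\quad d(x,M_k)<\rho(x).
\]
If $z\notin\cl M_k$, the last inequality fails near $z$, because $\rho(z)=0$. If $z\in M_k$, flatness of $h$ says that $u=0$ near $z$. Otherwise $z$ lies in a stratum $L\prec M_k$. For $x\in U$ close to $z$, the point $P(x)$ is also close to $z$, since $|P(x)-x|\le|z-x|$. Flatness of $h$ at $z$ and normal flatness then give
\[
h(P(x))=h(P_L(P(x)))=h(P_L(x))=h(x),
\]
that is, $u(x)=0$. This proves the claim. Hence $h_k$ is $C^p$-smooth on $\R^n$ and flat at every point outside $\Omega_{k-1}$.

Finally, let $y\in M$. Near $y$, only the finitely many indices $i$ with $y\in\supp\theta_i$ contribute to $w$, and for them $u_i=u$. Since $u(y)=0$ and $\tau$ is the identity near zero, we get $w=u$ near $y$. So $h_k=h\circ P$ near $y$, and $h_k$ is flat at $y$ because $P\circ P=P$. This completes the induction. As $\Omega_N$ misses $Q$, the function $g=h_N$ is flat at every point of every stratum.
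\end{proof}

\begin{thebibliography}{9}

\bibitem{AFLR}
D.~Azagra, J.~Ferrera, F.~L\'opez-Mesas, and Y.~Rangel, \emph{Smooth approximation of Lipschitz functions on Riemannian manifolds}, J. Math. Anal. Appl. \textbf{326} (2007), 1370--1378.

\bibitem{Brezis}
H.~Brezis, \emph{Functional analysis, Sobolev spaces and partial differential equations}, Springer, New York, 2011.

\bibitem{Droniou}
J.~Droniou, \emph{A density result in Sobolev spaces}, J. Math. Pures Appl. \textbf{81} (2002), 697--714.

\bibitem{DL}
D.~Drusvyatskiy and M.~Larsson, \emph{Approximating functions on stratified sets}, Trans. Amer. Math. Soc. \textbf{367} (2015), 725--749; arXiv:1207.5258.

\bibitem{Larsson}
M.~Larsson, \emph{Langevin dynamics along the zero set of real-analytic potentials}, arXiv:2608.09840 (2026).

\bibitem{LM}
A.~S. Lewis and J.~Malick, \emph{Alternating projections on manifolds}, Math. Oper. Res. \textbf{33} (2008), 216--234.

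\bibitem{Valette}
G.~Valette, \emph{Density of Neumann regular smooth functions in Sobolev spaces of subanalytic manifolds}, arXiv:2602.12007 (2026).

\bibitem{Whitney}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
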